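\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\conc{{}^\smallfrown}
\newcommand\res{\mathbin\upharpoonright}
\newcommand\PP{\mathbb P}
\newcommand\A{\mathbb A}
\newcommand\T{\mathbb T}
\DeclareMathOperator{\reg}{Reg}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pr}{Pr}
\DeclareMathOperator{\pl}{P\ell}

\title{Transformations of the plane at inaccessible cardinals}
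\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that if an inaccessible cardinal $\kappa$ has a stationary set that does not reflect at inaccessibles, then the transformation principle of Rinot and Zhang holds at $\kappa$ with the maximal number of colors. In particular, $\kappa\nrightarrow[\kappa]^2_\kappa$. It follows that this partition relation holds at every regular uncountable cardinal below the first $\omega$-Mahlo.

For transformations, the bound is sharp: relative to a supercompact cardinal, the weakest instance of the principle can fail at the first $\omega$-Mahlo cardinal. This answers a question of Rinot and Zhang.
\end{abstract}
\maketitle

\section{Introduction}

The relation $\kappa\nrightarrow[\kappa]^2_\theta$ expresses a strong failure of Ramsey's theorem: the pairs from $\kappa$ can be given $\theta$ colors so that every set of size $\kappa$ realizes all of them. Todorcevic \cite{Tod} obtained it with $\theta=\kappa$ for every regular uncountable $\kappa$ that has a nonreflecting stationary set. At an inaccessible cardinal, it is more natural to ask only for a stationary set that does not reflect \emph{at inaccessibles}, since such a set provably exists unless $\kappa$ is $\omega$-Mahlo. From this hypothesis, Shelah \cite[III, Conclusion~4.8(2)]{CA} obtained $\theta$ colors for each $\theta<\kappa$; see also \cite{Hof} and the survey in \cite[\S1]{RZ3}.

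Here we obtain $\kappa$ colors. We work with the following principles, which imply much more than the partition relation.

\begin{defn}[Rinot and Zhang, \cite{RZ1,RZ2}] Let $\kappa$ be regular and uncountable.

$\pl_1(\kappa,\theta,\chi)$ asserts that there is a map $\mathbf t:[\kappa]^2\rightarrow\kappa^3$ such that:
\begin{itemize}
\item if $\mathbf t(\alpha,\beta)=(\tau^*,\alpha^*,\beta^*)$, then $\tau^*\le\alpha^*\le\alpha<\beta^*\le\beta$;
\item whenever $\sigma<\chi$ and $\mathcal A$ is a family of $\kappa$ many pairwise disjoint subsets of $\kappa$ of order type $\sigma$, there is a stationary $S\s\kappa$ such that, for all $\alpha^*<\beta^*$ in $S$ and $\tau^*<\min\{\theta,\alpha^*\}$, some $a<b$ in $\mathcal A$ satisfy $\mathbf t[a\times b]=\{(\tau^*,\alpha^*,\beta^*)\}$.
\end{itemize}
For a stationary $\Gamma\s\kappa$, the principle $\pl_2(\kappa,\Gamma,\chi)$ is obtained by omitting the coordinate $\tau^*$ and requiring $S$ to be the intersection of $\Gamma$ with a club.
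\end{defn}

The first coordinate of $\mathbf t$ yields Shelah's principle $\pr_1(\kappa,\kappa,\theta,\chi)$, and hence $\kappa\nrightarrow[\kappa]^2_\theta$ if $\chi\ge2$. The main theorem of \cite{RZ1} has three clauses, each for an infinite regular $\chi$ with $\chi^+<\kappa$. The first two derive $\pl_1(\kappa,\kappa,\chi)$ from $\square(\kappa)$ and from a nonreflecting stationary subset of $E^\kappa_{\ge\chi}$, respectively. The third has the hypothesis of the next theorem, and gives $\pl_1(\kappa,\chi^+,\chi)$. We raise $\chi^+$ to $\kappa$.

\begin{thma} Suppose that $\kappa$ is inaccessible, $\chi\in\reg(\kappa)$, and some stationary subset of $E^\kappa_{\ge\chi}$ does not reflect at inaccessibles. Then $\pl_1(\kappa,\kappa,\chi)$ holds.

Moreover, $\pl_2(\kappa,\Gamma,\chi)$ holds for every stationary $\Gamma\s\kappa$ that does not reflect at inaccessibles.
\end{thma}

Neither parameter can be increased: the number of colors is maximal, and by \cite[Theorem~D(2)]{RZ1}, the hypothesis does not imply $\pl_1(\kappa,1,\chi^+)$. Theorem~A also removes the assumption $\kappa\nrightarrow[\kappa]^2_\kappa$ from the application to groups in \cite[Theorem~A]{RZ1}. Thus, for $\kappa$ as above, every Abelian group $G$ of size $\kappa$ carries a map $f:G\rightarrow G$ with $f[X+Y]=G$ for all $X,Y\s G$ of size $\kappa$. We also get the following.

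\begin{thmb}
\begin{enumerate}
\item If $\kappa$ is inaccessible and not $\omega$-Mahlo, then $\pl_1(\kappa,\kappa,\chi)$ holds for all $\chi<\kappa$.
\item If $\kappa$ is regular and uncountable, and no cardinal $\le\kappa$ is $\omega$-Mahlo, then $\kappa\nrightarrow[\kappa]^2_\kappa$.
\end{enumerate}
\end{thmb}

One would like to replace the hypothesis of Theorem~A by a necessary one. The natural candidate involves the $C$-sequence number $\chi(\kappa)$ of Lambie-Hanson and Rinot \cite{LHR}. By \cite[\S2.2]{RZ1}, $\pl_1(\kappa,1,2)$ implies $\chi(\kappa)>1$, and Rinot and Zhang asked whether $\pl_1(\kappa,1,\chi(\kappa))$ holds at every inaccessible $\kappa$ \cite[Question~3.21]{RZ2}. Our last theorem gives a consistent negative answer.

\begin{thmc} If a supercompact cardinal is consistent, then it is consistent that the first $\omega$-Mahlo cardinal $\kappa$ is strongly inaccessible, and:
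\begin{enumerate}
\item $\kappa$ is the union of two stationary sets that do not reflect simultaneously;
\item $\chi(\kappa)=\kappa$;
\item $\pl_1(\kappa,1,2)$ fails.
\end{enumerate}
\end{thmc}

So Theorem~B(1) cannot be extended to the first $\omega$-Mahlo cardinal, and the hypothesis of Theorem~A cannot be weakened to a failure of simultaneous reflection.

\subsection{Organization of this paper} Section~\ref{warm} collects the tools we borrow. Section~\ref{large} shows how to code every ordinal below $\kappa$ by a point that walks can be made to visit, together with a parameter below a \emph{fixed} $\zeta<\kappa$. This is the step that takes us from fewer than $\kappa$ colors to $\kappa$ colors. Theorems A and B are proved in Section~\ref{AB}. Theorem~C is proved in Section~\ref{C}, which can be read independently.

\subsection{What remains open} We do not decide whether $\pl_1(\kappa,\kappa,\kappa)$ holds at the first inaccessible, that is, whether a single map can serve all $\chi<\kappa$. Under additional hypotheses involving $\diamondsuit$, such maps are constructed in \cite{RZ2}. We also do not decide whether $\kappa\nrightarrow[\kappa]^2_\kappa$ itself can fail at the first $\omega$-Mahlo cardinal, and we add nothing on the case $\kappa=\chi^+$, for which see \cite{RZ2,RZ3}.

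\subsection{Notation and conventions} \emph{Inaccessible} means weakly inaccessible. $\reg(\kappa)$ is the set of infinite regular cardinals below $\kappa$. We write $E^\kappa_{\ge\chi}$ for $\{\alpha<\kappa\mid\cf(\alpha)\ge\chi\}$, and similarly for other subscripts. For $S\s\kappa$, $\Tr(S)$ is the set of $\alpha\in E^\kappa_{>\omega}$ at which $S$ \emph{reflects}, meaning that $S\cap\alpha$ is stationary in $\alpha$. For a set of ordinals $A$, let $\acc^+(A):=\{\alpha<\sup(A)\mid\sup(A\cap\alpha)=\alpha>0\}$ and $\acc(A):=\{\alpha\in A\mid\sup(A\cap\alpha)=\alpha>0\}$. We write $a<b$ if every element of $a$ is below every element of $b$, and we identify $[\kappa]^2$ with $\{(\alpha,\beta)\mid\alpha<\beta<\kappa\}$. The length of a finite sequence $\varrho$ is $\ell(\varrho)$.

The Mahlo rank is defined as follows: $\rk(\alpha)\ge0$ for every ordinal $\alpha$, and $\rk(\alpha)\ge n+1$ iff $\alpha$ is inaccessible and $\{\beta<\alpha\mid\rk(\beta)\ge n\}$ is stationary in $\alpha$. We call $\alpha$ \emph{$\omega$-Mahlo} iff $\rk(\alpha)\ge n$ for all $n<\omega$.

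\section{Warming up}\label{warm}

\subsection{Walks on ordinals} A \emph{$C$-sequence} is a sequence $\langle C_\alpha\mid\alpha<\kappa\rangle$ such that $C_0=\emptyset$, $C_{\alpha+1}=\{\alpha\}$, and $C_\alpha$ is a club in $\alpha$ for limit $\alpha$. Given $\alpha\le\beta<\kappa$, Todorcevic's \emph{walk} from $\beta$ to $\alpha$ is defined by $\beta_0:=\beta$ and $\beta_{k+1}:=\min(C_{\beta_k}\setminus\alpha)$, stopping when $\beta_n=\alpha$. Put
$$\tr(\alpha,\beta):=\langle\beta_k\mid k<n\rangle,\qquad\lambda(\alpha,\beta):=\sup\{\sup(C_{\beta_k}\cap\alpha)\mid k<n\}.$$
We say that $\beta$ \emph{lands on} $\gamma$ iff $\gamma\le\beta$ and $\lambda(\gamma,\beta)<\gamma$.

\begin{fact}[see {\cite[\S2.1]{RZ1}}]\label{walks}
\begin{enumerate}
\item If $\lambda(\gamma,\beta)<\alpha<\gamma\le\beta$, then
$$\tr(\alpha,\beta)=\tr(\gamma,\beta)\conc\tr(\alpha,\gamma)\quad\text{and}\quad\lambda(\alpha,\beta)=\max\{\lambda(\gamma,\beta),\lambda(\alpha,\gamma)\}.$$
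\item If $0<\delta<\beta$, then there is $\eth\in[\delta,\beta]$ with $\lambda(\eth,\beta)<\delta$ and $\delta\in\acc(C_\eth)\cup\{\eth\}$.
\end{enumerate}
\end{fact}

\subsection{Oscillation} Let $\nu$ be an infinite regular cardinal, and let $\mu:=\nu^+$. A \emph{system} on a set $I\s\mu$ is a sequence $\langle(u_i,v_i,w_i)\mid i\in I\rangle$ such that:
\begin{itemize}
\item $u_i$ and $v_i$ are nonempty subsets of ${}^{<\omega}\mu$ of size less than $\nu$;
\item $i$ occurs in every member of $u_i$;
\item $w_i\conc\langle i\rangle$ is an initial segment of every member of $v_i$.
\end{itemize}
A map $o:{}^{<\omega}\mu\rightarrow\omega$ \emph{splits} a pair $i<j$ from $I$ iff $o(\varrho\conc\varrho')=\ell(\varrho)$ for all $\varrho\in u_i$ and $\varrho'\in v_j$. The next fact is the principle $\pl_6(\nu^+,\nu)$.

\begin{fact}[Rinot, {\cite[\S2]{Rin14}}]\label{pl6} There is a map $o:{}^{<\omega}\mu\rightarrow\omega$ such that, for every system on $\mu$ and every $\varphi:\mu\rightarrow\mu$ that is regressive on a tail, $o$ splits some pair $i<j$ with $\varphi(i)=\varphi(j)$.
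\end{fact}

Fix such an $o$. Call $I\s\mu$ \emph{good} iff every system on $I$ has a pair split by $o$.

\begin{cor}\label{good} If $\mu=\bigcup_{k<\nu}I_k$, then some $I_k$ is good.
\end{cor}
\begin{proof} Otherwise, fix a counterexample system on each $I_k$. Let $\varphi(i)$ be the least $k$ with $i\in I_k$, and take $(u_i,v_i,w_i)$ from the system on $I_{\varphi(i)}$. This contradicts Fact~\ref{pl6}.
\end{proof}

\subsection{Hajnal's matrix} The following is a form of Hajnal's theorem on Ulam matrices at inaccessibles. We include a proof.

\begin{lemma}[Hajnal, \cite{Haj}]\label{ulam} Suppose that $\kappa$ is inaccessible, and that $\Gamma\s\kappa$ is a set of uncountable cardinals that does not reflect at inaccessibles. Then there is $U:\kappa\times\kappa\rightarrow\kappa$ such that, whenever $\epsilon\in\Gamma$ and $\epsilon\le\gamma<\kappa$, some $\xi<\epsilon$ satisfies $U(\gamma,\xi)=\epsilon$.
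\end{lemma}
\begin{proof} Consider the structure $(\mathcal H_\kappa,\in,\lhd,\Gamma)$, where $\lhd$ is a well-ordering. Enumerate the pairs consisting of a Skolem term and a finite tuple from $\kappa$ as $\langle(t_\xi,\vec z_\xi)\mid\xi<\kappa\rangle$, so that for each uncountable cardinal $\epsilon$, the pairs whose tuple is from $\epsilon$ have indices below $\epsilon$. Let $U(\gamma,\xi):=t_\xi(\gamma,\vec z_\xi)$ if this is an ordinal, and $0$ otherwise.

Given $\epsilon$ and $\gamma$, we must show that $\epsilon$ belongs to the Skolem hull $N$ of $\epsilon\cup\{\gamma\}$. Suppose that $\iota:=\min((N\cap\kappa)\setminus\epsilon)$ is greater than $\epsilon$, and note that $N\cap\iota=\epsilon$. If $\cf(\iota)<\iota$, then $\cf(\iota)<\epsilon$, so that $N\cap\iota$ is cofinal in $\iota$, which is false. If $\iota=\rho^+$, then $\rho\in N\cap[\epsilon,\iota)$, which is again false. So $\iota$ is inaccessible, and some club $C\in N$ in $\iota$ is disjoint from $\Gamma$. By elementarity, $C\cap\epsilon$ is cofinal in $\epsilon$. Hence $\epsilon\in C\cap\Gamma$, a contradiction.
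\end{proof}

\section{Large sets}\label{large}

In this section, $\kappa$ and $\chi$ are as in Theorem~A. The next definition is relative to a $C$-sequence and a regular cardinal $\mu<\kappa$.

\begin{defn} An ordinal $\delta<\kappa$ \emph{serves} a set $H\s\kappa$ iff for every $x\s\kappa\setminus(\delta+1)$ of size at most $\mu$, there is $\gamma\in H\cap(\delta+1)$ such that $\cf(\gamma)\ge\chi$, $\cf(\gamma)\neq\mu$, and every $\beta\in x$ lands on $\gamma$.

We call $H$ \emph{large} iff for every club $D\s\kappa$, some ordinal serves $H\cap D$.
\end{defn}

Largeness is preserved by passing to supersets and by intersecting with clubs. The goal of this section is the following.

\begin{thm}\label{coding} There are $\nu\in\reg(\kappa)\setminus\chi$ and a $C$-sequence such that, for $\mu:=\nu^+$:
\begin{enumerate}
\item for every nonzero cardinal $\theta<\kappa$, there is a partition of $\kappa$ into $\theta$ large sets;
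\item there are $\zeta<\kappa$ and $F:\kappa\times\zeta\rightarrow\kappa$ such that, for every $\tau<\kappa$, the set
$$Y_\tau:=\{\gamma<\kappa\mid\exists\xi<\zeta\ (F(\gamma,\xi)=\tau)\}$$
is large.
\end{enumerate}
\end{thm}

\subsection{Case I} Suppose that some stationary $S\s E^\kappa_{\ge\chi}$ does not reflect at all. After shrinking $S$, we may choose $\nu\in\{\chi,\chi^+\}$ so that $S\cap E^\kappa_\mu=\emptyset$. Fix a $C$-sequence with $\acc(C_\alpha)\cap S=\emptyset$ for all $\alpha$. If $\delta\in S$, then every $\beta>\delta$ lands on $\delta$, so $\delta$ serves every set to which it belongs. Thus all stationary subsets of $S$ are large. By Solovay's theorem, $\kappa$ splits into $\kappa$ large sets. This gives both clauses, with $\zeta=1$.

\subsection{Case II} Suppose that every stationary subset of $E^\kappa_{\ge\chi}$ reflects. Let $\nu:=\chi$.

Let $T\s E^\kappa_{\ge\chi}$ be a stationary set of limit cardinals that does not reflect at inaccessibles. Then $\Tr(T)$ consists of singular cardinals. It is stationary, because $\emptyset\neq\Tr(T\cap D)\s D$ for every club $D$. It does not reflect at inaccessibles, because $\Tr(\Tr(T))\s\Tr(T)$. Also, passing from $T$ to $\Tr(T)$ strictly increases the least cofinality of an element. Applying $\Tr$ twice and then Fodor's lemma, we get a regular $\sigma>\mu$ and a stationary set $S\s E^\kappa_\sigma$ of singular cardinals that does not reflect at inaccessibles. Then $S':=\Tr(S)$ is a stationary set of cardinals in $E^\kappa_{>\sigma}$ that does not reflect at inaccessibles either.

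For $\delta\in S$, say that a set $e_\delta\s\delta$ \emph{guesses} $H$ iff $\sup\{\cf(\gamma)\mid\gamma\in e_\delta\cap H\}=\delta$. The next lemma is a variant of Shelah's club guessing \cite[III]{CA}, and its proof follows Eisworth and Shelah \cite[\S2]{ES}.

\begin{lemma}\label{guess} There are a cardinal $\rho\in[\sigma,\kappa)$ and sets $e_\delta\in[\delta]^{\le\rho}$, for $\delta\in S$, such that every club in $\kappa$ is guessed by some $e_\delta$.
\end{lemma}
\begin{proof} We first find such sets subject only to $|e_\delta|<\delta$. Suppose that this is impossible. For each $\gamma<\kappa$, fix a cofinal $z_\gamma\s\gamma$ of size $\cf(\gamma)$. Put $e^0_\delta:=z_\delta$. Given $\langle e^n_\delta\mid\delta\in S\rangle$, pick a club $D_n$ that none of these sets guesses. Then $\tau^n_\delta:=\sup\{\cf(\gamma)\mid\gamma\in e^n_\delta\cap D_n\}$ is less than $\delta$, so the set
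$$e^{n+1}_\delta:=e^n_\delta\cup\{\sup(D_n\cap\gamma)\mid\gamma\in e^n_\delta\}\cup\bigcup\{z_\gamma\mid\gamma\in e^n_\delta\cap D_n\}$$
still has size less than $\delta$.

Let $D:=\bigcap_{n<\omega}D_n$. As $\kappa$ is inaccessible, there is $\delta\in S$ such that $\sup\{\cf(\xi)\mid\xi\in D\cap\delta\}=\delta$. As $\cf(\delta)>\omega$, we may pick $\xi\in D\cap\delta$ with $\cf(\xi)>\sup_n\tau^n_\delta$. Then $\xi\notin e^n_\delta$, so $\gamma_n:=\min(e^n_\delta\setminus\xi)$ is greater than $\xi$. If $\gamma_n\notin D_n$, then $\xi\le\sup(D_n\cap\gamma_n)<\gamma_n$. If $\gamma_n\in D_n$, then $z_{\gamma_n}$ is a subset of $e^{n+1}_\delta$ that meets $[\xi,\gamma_n)$. So $\gamma_{n+1}<\gamma_n$ for all $n$, which is absurd.

Now fix a guessing sequence with $|e_\delta|<\delta$. Suppose that for every $\rho<\kappa$, some club $D_\rho$ is guessed by no $e_\delta$ of size at most $\rho$. Pick an $e_\delta$ that guesses $\bigtriangleup_{\rho<\kappa}D_\rho$. Guessing depends only on a tail of $\delta$, so $e_\delta$ guesses $D_{|e_\delta|}$, a contradiction. Thus, for some $\rho$, we may replace every $e_\delta$ of size greater than $\rho$ by $\emptyset$.
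\end{proof}

Fix $\rho$ and $\langle e_\delta\mid\delta\in S\rangle$ as in the lemma. We may assume that $\min(S)>\rho$. We define the $C$-sequence by the usual swallowing construction (cf.~\cite[\S6]{RZ1}). Let $\alpha<\kappa$ be a limit ordinal.

$\br$ If $\alpha\le\rho$ or $\alpha$ is regular, let $C_\alpha$ be a club in $\alpha$ disjoint from $S$. This is possible since $S$ consists of cardinals above $\rho$ and does not reflect at inaccessibles.

$\br$ Otherwise, $\rho_\alpha:=\max\{\cf(\alpha),\rho\}$ is less than $\alpha$. Let $C_\alpha\s(\rho_\alpha,\alpha)$ be a club in $\alpha$ of size at most $\rho_\alpha$ such that
$$e_\delta\setminus(\rho_\alpha+1)\s C_\alpha\quad\text{for all }\delta\in S\cap(\acc(C_\alpha)\cup\{\alpha\}).$$
To obtain it, start with a club of order type $\cf(\alpha)$ above $\rho_\alpha$, add the required sets, and take the closure in $\alpha$. Repeat this $\omega$ times, and take the closure of the union. An accumulation point of the result that lies in $S$ has uncountable cofinality, so it was already an accumulation point at a finite stage.

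\begin{lemma}\label{serves} If $e_\delta$ guesses $H$, then $\delta$ serves $H$.
\end{lemma}
\begin{proof} Let $\beta>\delta$, and let $\eth$ be given by Fact~\ref{walks}(2). Then $\eth$ falls under the second case of the construction, and $\rho_\eth<\delta$. So $\Lambda_\beta:=\max\{\rho_\eth,\lambda(\eth,\beta)\}$ is less than $\delta$. Suppose that $\gamma\in e_\delta$ and $\cf(\gamma)>\Lambda_\beta$. Then $\gamma\in C_\eth$ and $|C_\eth|<\cf(\gamma)$, so $\lambda(\gamma,\eth)=\sup(C_\eth\cap\gamma)<\gamma$. By Fact~\ref{walks}(1), $\beta$ lands on $\gamma$.

Now let $x\s\kappa\setminus(\delta+1)$ have size at most $\mu$. As $\mu<\cf(\delta)$, we may pick $\gamma\in e_\delta\cap H$ whose cofinality exceeds both $\mu$ and $\sup_{\beta\in x}\Lambda_\beta$.
\end{proof}

Call $H\s\kappa$ \emph{positive} iff for every club $D$, some $e_\delta$ guesses $H\cap D$. By the last two lemmas, clubs are positive and positive sets are large.

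\begin{lemma}\label{indec} Suppose that $\theta\in E^\kappa_{>\sigma}$, and that $\langle H_k\mid k<\theta\rangle$ is $\s$-increasing with a positive union. Then some $H_k$ is positive.
\end{lemma}
\begin{proof} Otherwise, as $\theta<\kappa$, there is one club $D$ such that no $e_\delta$ guesses any $H_k\cap D$. Pick an $e_\delta$ that guesses $D\cap\bigcup_{k<\theta}H_k$. This is witnessed by $\sigma$ many points of $e_\delta$, and these all lie in a single $H_k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coding} in Case II] (2) Apply Lemma~\ref{ulam} to $S'$ to get $U$. For $\epsilon\in S'$ and $\zeta<\epsilon$, let
$$Y_{\epsilon,\zeta}:=\{\gamma<\kappa\mid\exists\xi<\zeta\ (U(\gamma,\xi)=\epsilon)\}.$$
These sets increase with $\zeta$, and their union covers $\kappa\setminus\epsilon$. By Lemma~\ref{indec}, $Y_{\epsilon,\zeta}$ is positive for some $\zeta<\epsilon$. By Fodor's lemma, there are a single $\zeta<\kappa$ and a strictly increasing sequence $\langle\epsilon_\tau\mid\tau<\kappa\rangle$ such that each $Y_{\epsilon_\tau,\zeta}$ is positive. Let $F(\gamma,\xi):=\tau$ if $U(\gamma,\xi)=\epsilon_\tau$, and $F(\gamma,\xi):=0$ if there is no such $\tau$. Then every $Y_\tau$ is positive.

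(1) This clause goes back to \cite[III, Claim~3.3]{CA}, but it now has a quick proof. We may assume that $\theta$ is regular and greater than $\zeta$ and $\sigma$. Define $g:\kappa\rightarrow\theta$ by
$$g(\gamma):=\sup(\theta\cap\{F(\gamma,\xi)\mid\xi<\zeta\}).$$
For each $k<\theta$, the $g$-preimage of $[k,\theta)$ contains $Y_k$. So, by Lemma~\ref{indec}, the preimage of $[k,k')$ is positive for some $k'<\theta$. Hence $\theta$ can be partitioned into $\theta$ intervals with positive preimages.
\end{proof}

\section{Theorems A and B}\label{AB}

Let $\kappa$ and $\chi$ be as in Theorem~A. Fix $\nu$, $\mu$, $\zeta$, $F$ and a $C$-sequence as in Theorem~\ref{coding}, and a map $o$ as in Fact~\ref{pl6}. Put $L:=\mu^+\times\omega\times\omega\times\zeta$. By Theorem~\ref{coding}(1), there are maps
$$h_0:\kappa\rightarrow\mu,\qquad h_1:\kappa\rightarrow\mu^+,\qquad h_2:\kappa\rightarrow L$$
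under which every point of the target has a large preimage.

As in \cite{Rin14,RZ1}, we use $o$ and $h_0$ to single out one point of a walk. The $h_2$-label of that point then tells us where to find two other points, relative to an anchor marked by $h_1$.

\begin{defn}\label{cr} Define $c,r:[\kappa]^2\rightarrow\kappa$ as follows. Given $\alpha<\beta$, let $z:=\tr(\alpha,\beta)$, and then let:
\begin{itemize}
\item $l:=o(h_0\circ z)$ and $(k,n_0,n_1,\xi):=h_2(z(l))$;
\item $l'$ be least such that $h_1(z(l'))=k$;
\item $r(\alpha,\beta):=z(l'-n_0)$ and $c(\alpha,\beta):=F(z(l'+n_1),\xi)$.
\end{itemize}
If any of these is undefined, let $c(\alpha,\beta):=r(\alpha,\beta):=0$.
\end{defn}

Let $\mathcal A$ be any family of $\kappa$ many pairwise disjoint nonempty subsets of $\kappa$, each of size less than $\chi$. We first arrange the upper parts of the walks.

\begin{lemma}\label{top} There is $\eta<\kappa$ such that, for cofinally many $\gamma<\kappa$, there are a good $I\s\mu$ and a sequence $\langle b_i\mid i\in I\rangle$ of members of $\mathcal A$ satisfying the following. For all $i\in I$ and $\beta\in b_i$, we have $\gamma<\beta$ and $\lambda(\gamma,\beta)\le\eta$, and $i$ occurs in $h_0\circ\tr(\gamma,\beta)$.
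\end{lemma}
\begin{proof} Let $i<\mu$. Given a club $D$, pick $\delta$ serving $h_0^{-1}\{i\}\cap D$, and pick $b\in\mathcal A$ with $\min(b)>\delta$. All elements of $b$ land on some $\iota\le\delta$ in $h_0^{-1}\{i\}\cap D$ of cofinality at least $\chi$, so that $\sup_{\beta\in b}\lambda(\iota,\beta)<\iota$. As $D$ was arbitrary, Fodor's lemma gives $\eta_i<\kappa$ and a cofinal $K_i\s h_0^{-1}\{i\}$ such that, for each $\iota\in K_i$, some $b\in\mathcal A$ satisfies $\min(b)>\iota$ and $\sup_{\beta\in b}\lambda(\iota,\beta)\le\eta_i$. Put $\eta':=\sup_{i<\mu}\eta_i$.

By Fodor's lemma again, it suffices to find, in any given club $D$, an ordinal $\gamma$ that satisfies the conclusion for some $\eta<\gamma$. Pick $\delta$ serving $D\setminus(\eta'+1)$. For each $i<\mu$, pick $\iota_i\in K_i$ above $\delta$, and a corresponding $b_i\in\mathcal A$. All the $\iota_i$ land on some $\gamma\in D\cap(\eta',\delta]$ whose cofinality is infinite and different from $\mu$. For $\eta\in[\eta',\gamma)$, let $I_\eta:=\{i<\mu\mid\lambda(\gamma,\iota_i)\le\eta\}$. If $\cf(\gamma)>\mu$, then one of these sets equals $\mu$. Otherwise, $\cf(\gamma)\le\nu$ many of them cover $\mu$. So, by Corollary~\ref{good}, some $I_\eta$ is good. For $i\in I_\eta$ and $\beta\in b_i$, Fact~\ref{walks}(1) shows that $\iota_i$ occurs in $\tr(\gamma,\beta)$ and that $\lambda(\gamma,\beta)\le\eta$.
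\end{proof}

\begin{lemma}\label{core} There is a club $D\s\kappa$ such that, for every $\epsilon\in D$, some $\gamma_0\in(\epsilon,\kappa)$ has the following property. For all $\tau,\varsigma<\epsilon$, there are $a,b\in\mathcal A$ such that
$$a\s(\varsigma,\epsilon),\quad\min(b)>\epsilon,\quad c[a\times b]=\{\tau\},\quad r[a\times b]=\{\gamma_0\}.$$
\end{lemma}
\begin{proof} For a large set $H$, let $H^\downarrow$ be the club of all nonzero $\epsilon<\kappa$ such that, for every $\varsigma<\epsilon$, some $\delta<\epsilon$ serves $H\setminus(\varsigma+1)$. Then:
\begin{equation}\tag{$*$}\text{if }\epsilon\in H^\downarrow\text{ and }\varsigma<\epsilon\le\beta<\kappa,\text{ then }\beta\text{ lands on a point of }H\cap(\varsigma,\epsilon).\end{equation}
Let $D_0$ be the club of all nonzero $\gamma<\kappa$ such that, for every $\varsigma<\gamma$, the interval $(\varsigma,\gamma)$ includes a member of $\mathcal A$. Define further clubs, for $\tau<\kappa$:
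\begin{align*}
D_1&:=\bigcap\nolimits_{j<\mu}(h_0^{-1}\{j\}\cap D_0)^\downarrow,&D_2&:=\bigcap\nolimits_{y\in L}(h_2^{-1}\{y\}\cap D_1)^\downarrow,\\
D_3^\tau&:=(Y_\tau\cap D_2)^\downarrow,&D_4^\tau&:=\bigcap\nolimits_{k<\mu^+}(h_1^{-1}\{k\}\cap D_3^\tau)^\downarrow.
\end{align*}
With $\eta$ from Lemma~\ref{top}, let $D:=(\bigtriangleup_{\tau<\kappa}D^\tau_4)\setminus(\eta+1)$.

Given $\epsilon\in D$, fix $\gamma_0>\epsilon$, $I$ and $\langle b_i\mid i\in I\rangle$ as in Lemma~\ref{top}. Fix $k<\mu^+$ that does not occur in $h_1\circ\tr(\gamma_0,\beta)$ for any $\beta\in\bigcup_{i\in I}b_i$.

Let $\tau,\varsigma<\epsilon$. We make four successive choices by $(*)$. Put $\varsigma_0:=\max\{\varsigma,\eta\}$. Once $\gamma_{n+1}$ is chosen, put $\varsigma_{n+1}:=\max\{\varsigma_n,\lambda(\gamma_{n+1},\gamma_n)\}$, which will be less than $\gamma_{n+1}$.
\begin{enumerate}
\item As $\epsilon\in D^\tau_4$, the ordinal $\gamma_0$ lands on some $\gamma_1\in h_1^{-1}\{k\}\cap D^\tau_3\cap(\varsigma_0,\epsilon)$.
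\item The ordinal $\gamma_1$ lands on some $\gamma_2\in Y_\tau\cap D_2\cap(\varsigma_1,\gamma_1)$. Fix $\xi<\zeta$ with $F(\gamma_2,\xi)=\tau$. Consider $w:=\tr(\gamma_1,\gamma_0)\conc\tr(\gamma_2,\gamma_1)\conc\langle\gamma_2\rangle$. Since $\gamma_1$ occurs in $w$, there is a least $n_0$ with $h_1(w(n_0))=k$. Let $n_1$ be such that $w(n_0+n_1)=\gamma_2$.
\item The ordinal $\gamma_2$ lands on some $\gamma_3\in D_1\cap(\varsigma_2,\gamma_2)$ with $h_2(\gamma_3)=(k,n_0,n_1,\xi)$.
\item For each $j\in I$, the ordinal $\gamma_3$ lands on some $\delta_j\in D_0\cap(\varsigma_3,\gamma_3)$ with $h_0(\delta_j)=j$. Pick $a_j\in\mathcal A$ with $a_j\s(\max\{\varsigma_3,\lambda(\delta_j,\gamma_3)\},\delta_j)$.
\end{enumerate}
For $i,j\in I$, $\alpha\in a_j$ and $\beta\in b_i$, Fact~\ref{walks}(1) gives $\tr(\alpha,\beta)=\tr(\gamma_3,\beta)\conc\tr(\alpha,\gamma_3)$, where
\begin{align*}
\tr(\gamma_3,\beta)&=\tr(\gamma_0,\beta)\conc\tr(\gamma_1,\gamma_0)\conc\tr(\gamma_2,\gamma_1)\conc\tr(\gamma_3,\gamma_2),\\
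\tr(\alpha,\gamma_3)&=\tr(\delta_j,\gamma_3)\conc\tr(\alpha,\delta_j).
\end{align*}
So we get a system on $I$ by letting
$$u_i:=\{h_0\circ\tr(\gamma_3,\beta)\mid\beta\in b_i\},\qquad v_i:=\{h_0\circ\tr(\alpha,\gamma_3)\mid\alpha\in a_i\},$$
and $w_i:=h_0\circ\tr(\delta_i,\gamma_3)$. As $I$ is good, $o$ splits some pair $i<j$ from $I$.

Put $a:=a_j$ and $b:=b_i$, and follow Definition~\ref{cr} for $(\alpha,\beta)\in a\times b$. We have $l=\ell(\tr(\gamma_3,\beta))$, so $z(l)=\gamma_3$, whose label is $(k,n_0,n_1,\xi)$. The sequence $z$ begins with $\tr(\gamma_0,\beta)\conc w$, so the choice of $k$ gives $l'=\ell(\tr(\gamma_0,\beta))+n_0$. Therefore $r(\alpha,\beta)=w(0)=\gamma_0$ and $c(\alpha,\beta)=F(\gamma_2,\xi)=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~A] Let $\Gamma$ be any stationary set that does not reflect at inaccessibles. After intersecting it with a club, we may assume that it consists of uncountable cardinals. Apply Lemma~\ref{ulam} to $\Gamma$ to get $U$, and fix a bijection $\pi:\kappa\rightarrow\kappa^3$. Given $\alpha<\beta$, let
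$$(\tau^*,\alpha^*,\xi):=\pi(c(\alpha,\beta))\quad\text{and}\quad\beta^*:=U(r(\alpha,\beta),\xi).$$
Put $\mathbf t(\alpha,\beta):=(\tau^*,\alpha^*,\beta^*)$ if $\tau^*\le\alpha^*\le\alpha<\beta^*\le\beta$, and $\mathbf t(\alpha,\beta):=(0,\alpha,\beta)$ otherwise.

Given $\mathcal A$, take $D$ from Lemma~\ref{core}, and shrink it so that $\pi[\epsilon]=\epsilon\times\epsilon\times\epsilon$ for all $\epsilon\in D$. Let $\beta^*\in\Gamma\cap D$ and $\tau^*\le\alpha^*<\beta^*$ be arbitrary. Let $\gamma_0$ be given by the lemma for $\epsilon:=\beta^*$, and pick $\xi<\beta^*$ with $U(\gamma_0,\xi)=\beta^*$. Applying the lemma to $\tau:=\pi^{-1}(\tau^*,\alpha^*,\xi)$ and $\varsigma:=\alpha^*$, we get $a<b$ in $\mathcal A$ with $\mathbf t[a\times b]=\{(\tau^*,\alpha^*,\beta^*)\}$. So $\mathbf t$ witnesses $\pl_1(\kappa,\kappa,\chi)$, and its last two coordinates witness $\pl_2(\kappa,\Gamma,\chi)$.
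\end{proof}

\begin{proof}[Proof of Theorem~B] (1) We may assume that $\chi\in\reg(\kappa)$. Let $\rk(\kappa)=n+1$, and fix a club $D\s\kappa$ with no points of rank greater than $n$. Then $\{\alpha\in D\cap E^\kappa_{\ge\chi}\mid\rk(\alpha)=n\}$ is stationary and does not reflect at inaccessibles. Now apply Theorem~A.

(2) We use induction on $\kappa$. Inaccessibles are covered by (1), and successors of regular cardinals by \cite{Tod}. For $\kappa=\vartheta^+$ with $\vartheta$ singular, we use the well-known method of lifting colorings along a scale, due to Todorcevic and Shelah.

By \cite[II]{CA}, there are an increasing sequence $\langle\vartheta_i\mid i<\cf(\vartheta)\rangle$ of regular uncountable cardinals converging to $\vartheta$, and a sequence $\langle f_\alpha\mid\alpha<\kappa\rangle$ that is increasing and cofinal in $\prod_i\vartheta_i$ modulo bounded sets. Let $c_i$ be a symmetric coloring witnessing $\vartheta_i\nrightarrow[\vartheta_i]^2_{\vartheta_i}$. By \cite{Rin12} (see \cite[\S1]{RZ1}), some $\mathbf t$ witnesses $\pl_1(\kappa,\cf(\vartheta),\cf(\vartheta))$. When $\mathbf t(\alpha,\beta)=(i,\alpha^*,\beta^*)$, let $c'(\alpha,\beta):=c_i(f_{\alpha^*}(i),f_{\beta^*}(i))$, or $0$ if this is undefined. For any cofinal $S\s\kappa$, the set $\{f_\alpha(i)\mid\alpha\in S\}$ is cofinal in $\vartheta_i$ for all large $i$. So $c'$ takes every value below $\vartheta$ on every cofinal subset of $\kappa$.

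Finally, fix surjections $\psi_\beta:\vartheta\rightarrow\beta$ for $0<\beta<\kappa$. Given $\tau<\kappa$ and a cofinal $A\s\kappa$, there is $\xi<\vartheta$ such that $\psi_\beta(\xi)=\tau$ for cofinally many $\beta\in A$. Hence $(\alpha,\beta)\mapsto\psi_\beta(c'(\alpha,\beta))$ witnesses $\kappa\nrightarrow[\kappa]^2_\kappa$.
\end{proof}

\section{Theorem C}\label{C}

For a fixed $\beta$, the last coordinates of the values $\mathbf t(\alpha,\beta)$ form a set that does not reflect at inaccessibles. We shall add clubs that avoid many such sets. The forcing carries \emph{promises}, in the spirit of Shelah \cite[Chapter~V]{PIF}. As in the work of Kunen \cite{Kun} and Magidor \cite{Mag}, we control it by absorbing it into a forcing with good closure. For that purpose we introduce \emph{towers}, in which every coordinate has its own copy of the absorbing forcing for the earlier coordinates.

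\subsection{The preparation} Assume that $V$ satisfies GCH and that $\kappa$ is supercompact. Call a poset \emph{$\alpha$-suitable} iff it forces that $\alpha$ is not $\omega$-Mahlo and, for every $\rho<\alpha$, it has a dense subset in which all decreasing sequences of length at most $\rho$ have lower bounds. If $\alpha$ is inaccessible, an example is the poset of closed bounded subsets of $\alpha$ with no inaccessible elements. Otherwise, the trivial poset is an example.

Let $\mathbb L$ be the Easton-support iteration of length $\kappa$ that, at each inaccessible $\alpha$ of $V$, forces with the lottery sum \cite{Ham} of all $\alpha$-suitable posets of von Neumann rank less than $\alpha^+$. The iteration up to and including stage $\alpha$ is smaller than the next inaccessible. By the standard theory of such iterations \cite{Cum}, the rest of the iteration adds no subsets of $\alpha$, and $\mathbb L$ is a $\kappa$-cc poset of size $\kappa$ that keeps $\kappa$ strongly inaccessible.

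Let $G$ be $\mathbb L$-generic, and put $W:=V[G]$. Forcing cannot increase Mahlo ranks, so no cardinal below $\kappa$ is $\omega$-Mahlo in $W$. From now on, we work in $W$. All names are taken to be nice names for subsets of $V_\kappa$, and $q\le p$ means that $q$ is stronger than $p$.

\subsection{The main forcing}

\begin{defn} A set $R\s\kappa$ is \emph{$\rho$-thin} iff it reflects at no inaccessible in the interval $(\rho,\kappa)$. It is \emph{thin} iff it is $\rho$-thin for some $\rho<\kappa$.

A \emph{promise} is a set $X\s[\kappa]^{<\kappa}$ such that, for every $d\in X$, there is $\rho<\kappa$ satisfying the following: for every $\beta<\kappa$, there is a $\rho$-thin $R\s\beta$ with $R\cap d=\emptyset$ and $\mathcal P(\beta\setminus R)\s X$.

A set $B\s\kappa$ \emph{fulfills} $X$ iff $[\kappa\setminus B]^{<\kappa}\s X$.
\end{defn}

A union of fewer than $\kappa$ thin sets is thin. These notions are absolute between models with the same $V_\kappa$ in which $\kappa$ is regular.

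\begin{defn} We define $\PP_\eta$ by recursion on $\eta\le\kappa^+$. A \emph{precondition} of length $\eta$ is an object $p=(f^p,\langle(d^p_\alpha,\mathcal X^p_\alpha)\mid\alpha\in s^p\rangle)$ such that:
\begin{itemize}
\item $f^p:\delta+1\rightarrow2$ for some $\delta<\kappa$, called the \emph{height} of $p$, and every nonzero limit $\beta\le\delta$ has a club on which $f^p$ is constant;
\item $s^p\in[\eta]^{<\kappa}$, and each $d^p_\alpha$ is a closed bounded subset of $\kappa$;
\item each $\mathcal X^p_\alpha$ is a set of fewer than $\kappa$ many $\PP_\alpha$-names for promises.
\end{itemize}
Let $q\le p$ iff $f^q\supseteq f^p$, $s^q\supseteq s^p$ and, for all $\alpha\in s^p$, $d^q_\alpha$ end-extends $d^p_\alpha$ and $\mathcal X^q_\alpha\supseteq\mathcal X^p_\alpha$. The restriction $p\res\alpha$ keeps $f^p$ and the coordinates below $\alpha$.

A precondition $p$ of length $\eta$ belongs to $\PP_\eta$ iff, for all $\alpha\in s^p$, $p\res\alpha$ belongs to $\PP_\alpha$ and forces that $d^p_\alpha\in\dot X$ for every $\dot X\in\mathcal X^p_\alpha$.
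\end{defn}

\begin{lemma}\label{cc} Each $\PP_\eta$ is a regular suborder of $\PP_{\kappa^+}$, and $\PP_{\kappa^+}$ has the $\kappa^+$-cc.
\end{lemma}
\begin{proof} If $q\le p\res\eta$ in $\PP_\eta$, then $q$ followed by the remaining coordinates of $p$ is a condition below both. Among $\kappa^+$ many conditions, the $\Delta$-system lemma gives two, $p$ and $q$, with $f^p=f^q$ and $d^p_\alpha=d^q_\alpha$ for all $\alpha\in s^p\cap s^q$. Merge them by taking unions of the supports and of the sets of names. By induction on $\alpha$, the restriction of the result to $\alpha$ is a condition below $p\res\alpha$ and $q\res\alpha$.
\end{proof}

\subsection{Towers} Fix $i<2$. By recursion on $\eta<\kappa^+$, simultaneously for all positive integers $m$, we define preorders $\A^m_\eta\s\T^m_\eta$ and prove statements \ref{limit}--\ref{lift}, in this order. So assume that they hold for all $\alpha<\eta$ and all $m$. In particular, by Corollary~\ref{absorb}, $\A^m_\alpha$ is ${<}\kappa$-distributive and adds a canonical $\PP_\alpha$-generic filter, which we use to read $\PP_\alpha$-names as $\A^m_\alpha$-names.

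\begin{defn}\label{tower} A \emph{tower} $a\in\T^m_\eta$ consists of the following:
\begin{enumerate}
\item a precondition $p(a)$ of length $\eta$, with components $f^a,s^a,d^a_\alpha,\mathcal X^a_\alpha$ and height $\hgt(a)$, such that $\max(d^a_\alpha)=\hgt(a)$ for all $\alpha\in s^a$;
\item a closed set $c^a$ with maximum $\hgt(a)$, on which $f^a$ is constantly $i$;
\item for each $\alpha\in s^a$, a tower $a[\alpha]\in\A^{m+1}_\alpha$ with $p(a[\alpha])=p(a)\res\alpha$;
\item for each $\alpha\in s^a$, two $\A^{m+1}_\alpha$-names $\dot B^a_\alpha$ and $\dot E^a_\alpha$, such that $a[\alpha]$ forces:
\begin{itemize}
\item $\dot B^a_\alpha$ is thin, is disjoint from $d^a_\alpha$, and fulfills every $\dot X\in\mathcal X^a_\alpha$;
\item $\dot E^a_\alpha$ is a club in $\kappa$ that is disjoint from $\dot B^a_\alpha$ and contains $\hgt(a)$.
\end{itemize}
\end{enumerate}
Let $u\le a$ iff $p(u)\le p(a)$, $c^u$ end-extends $c^a$ and, for all $\alpha\in s^a$, $u[\alpha]$ is below $a[\alpha]$ and forces that $\dot B^u_\alpha\supseteq\dot B^a_\alpha$ and $\dot E^u_\alpha\s\dot E^a_\alpha$. Finally, let
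$$\A^m_\eta:=\{a\in\T^m_\eta\mid\rk(\beta)<m\text{ for all }\beta\in c^a\}.$$
\end{defn}

For $\alpha<\eta$, we have $\A^m_\alpha\s\A^m_\eta$. Each $a\in\A^m_\eta$ has a restriction $a\res\alpha\in\A^m_\alpha$, which should not be confused with $a[\alpha]$. By induction, $\T^m_\eta$ has von Neumann rank less than $\kappa^+$.

\begin{lemma}\label{limit} Suppose that $\mathcal D\s\T^m_\eta$ is nonempty, directed, and of size less than $\kappa$, and that $\delta:=\sup_{a\in\mathcal D}\hgt(a)$ satisfies $\rk(\delta)\le m$. Then $\mathcal D$ has a lower bound $u\in\T^m_\eta$ such that, with unions taken over the relevant $a\in\mathcal D$,
\begin{gather*}
f^u=\bigcup f^a\cup\{(\delta,i)\},\qquad c^u=\bigcup c^a\cup\{\delta\},\qquad s^u=\bigcup s^a,\\
d^u_\alpha=\bigcup d^a_\alpha\cup\{\delta\},\qquad\mathcal X^u_\alpha=\bigcup\mathcal X^a_\alpha.
\end{gather*}
We call $u$ a \emph{limit} of $\mathcal D$. If $\mathcal D\s\A^m_\eta$ and $\rk(\delta)<m$, then $u\in\A^m_\eta$.
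\end{lemma}
\begin{proof} If the supremum $\delta$ is not attained, then $\bigcup c^a$ is a club in $\delta$ on which $f^u$ is constant. So Clauses (1) and (2) of Definition~\ref{tower} hold.

Let $\alpha\in s^u$. The set $\mathcal D_\alpha:=\{a\in\mathcal D\mid\alpha\in s^a\}$ is dense in $\mathcal D$. As $\rk(\delta)<m+1$, the directed set $\{a[\alpha]\mid a\in\mathcal D_\alpha\}$ has a limit $u[\alpha]\in\A^{m+1}_\alpha$, and the displayed formulas give $p(u[\alpha])=p(u)\res\alpha$. Let $\dot B^u_\alpha$ name the union of the $\dot B^a_\alpha$, and let $\dot E^u_\alpha$ name the intersection of the $\dot E^a_\alpha$. For all $a'\le a$ in $\mathcal D_\alpha$, the tower $u[\alpha]$ forces that $\hgt(a')\in\dot E^a_\alpha$ and $d^{a'}_\alpha\cap\dot B^a_\alpha=\emptyset$. So it forces that $\delta\in\dot E^a_\alpha$, and hence that $d^u_\alpha\cap\dot B^a_\alpha=\emptyset$. Clause~(4) follows.
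\end{proof}

The precondition $p(a)$ need not be a condition. We strengthen it by promising that the towers $a[\alpha]$ can be continued. For $a\in\T^m_\eta$ and $\alpha\in s^a$, let $\dot X^a_\alpha$ be a $\PP_\alpha$-name whose value at a generic filter $g$ is
$$\{d\in[\kappa]^{<\kappa}\mid\exists v\in\A^{m+1}_\alpha\ (v\le a[\alpha],\ v^*\in g,\text{ and }v\Vdash d\cap\dot B^a_\alpha=\emptyset)\}.$$
Here $v^*$ is already defined, by recursion. Let $a^*$ be obtained from $p(a)$ by enlarging each $\mathcal X^a_\alpha$ to
$$\mathcal X^a_\alpha\cup\{\dot X^a_\alpha\}\cup\bigcup\{\mathcal X_\alpha^{a[\gamma]^*}\mid\gamma\in s^a,\ \gamma>\alpha\}.$$

\begin{lemma}\label{star} For every $a\in\T^m_\eta$, we have $a^*\in\PP_\eta$ and $a^*\le p(a)$.
\end{lemma}
\begin{proof} We first check that $\dot X^a_\alpha$ names a promise. Let $X$ be its value at $g$, and let $v$ witness that $d\in X$. By Corollary~\ref{absorb}(1) for $\alpha$, there are $\rho<\kappa$ and $v_1\le v$ such that $v_1^*\in g$ and $v_1$ forces $\dot B^a_\alpha$ to be $\rho$-thin. For the same reason, given $\beta<\kappa$, there are a set $R$ and $v_2\le v_1$ such that $v_2^*\in g$ and $v_2\Vdash\dot B^a_\alpha\cap\beta=R$. Then $R$ is $\rho$-thin and disjoint from $d$, and $v_2$ witnesses that every subset of $\beta\setminus R$ is in $X$.

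So $a^*$ is a precondition below $p(a)$. Let $\alpha\in s^a$, and assume inductively that $a^*\res\alpha\in\PP_\alpha$. We check that it forces $d^a_\alpha$ into each promise at coordinate $\alpha$. Note that $a^*\res\gamma\le a[\gamma]^*$ for all $\gamma\in s^a$.

$\br$ For $\dot X^a_\alpha$, the tower $v:=a[\alpha]$ is a witness.

$\br$ For a name that comes from $a[\gamma]^*$, we use that $a[\gamma]^*\in\PP_\gamma$.

$\br$ Let $\dot X\in\mathcal X^a_\alpha$, so that $a[\alpha]\Vdash d^a_\alpha\in\dot X$. Suppose that some $q\le a[\alpha]^*$ in $\PP_\alpha$ forces the opposite. Lemma~\ref{reduce} for $\alpha$ gives $v\le a[\alpha]$ with $p(v)\le q$. Then $v$ forces $q$ into the canonical generic filter, a contradiction.
\end{proof}

\begin{lemma}\label{reduce} For every $q\in\PP_\eta$, there are $u\in\A^m_\eta$ of arbitrarily large height with $p(u)\le q$. If $a\in\A^m_\eta$ and $q\le a^*$, then we may also require that $u\le a$.
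\end{lemma}
\begin{proof} We prove the second assertion. For the first, omit all references to $a$.

Let $\langle\alpha_k\mid k\le k^*\rangle$ be the increasing enumeration of $s^q\cup\{\eta\}$. We build a decreasing sequence of towers $u_k\in\A^m_{\alpha_k}$ such that $p(u_k)\le q\res\alpha_k$ and $u_k\le a\res\alpha_k$. Then $u:=u_{k^*}$ will be as sought.

To get $u_0$, take an arbitrarily large successor ordinal $\delta_0<\kappa$ above $k^*$, the height of $q$, and all the sets $d^q_\alpha$. Extend $f^q$ to $\delta_0+1$ with the constant value $i$, add $\delta_0$ to $c^a$, and use the empty support. At a limit $k$, take a limit by Lemma~\ref{limit}. This is possible because the supremum of the heights is either attained, or is greater than its cofinality and so has rank $0$.

Now suppose that $u_k$ is given, with $k<k^*$. Write $\alpha:=\alpha_k$ and $d:=d^q_\alpha$, and note that $u_k^*\le q\res\alpha$.

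\begin{claim} There is $v\in\A^{m+1}_\alpha$ with $p(v)\le u_k^*$ such that, if $\alpha\in s^a$, then $v\le a[\alpha]$ and $v\Vdash d\cap\dot B^a_\alpha=\emptyset$.
\end{claim}
\begin{proof} If $\alpha\notin s^a$, apply the present lemma for $\alpha$. Otherwise, $\dot X^a_\alpha\in\mathcal X^q_\alpha$, so $u_k^*$ forces that $d\in\dot X^a_\alpha$. Thus there is $v'\le a[\alpha]$ forcing $d\cap\dot B^a_\alpha=\emptyset$ such that $(v')^*$ and $u_k^*$ have a common extension in $\PP_\alpha$. Apply the present lemma for $\alpha$ to $v'$ and that extension.
\end{proof}

As $p(v)\le q\res\alpha$, the tower $v$ forces that $d\in\dot X$ for all $\dot X\in\mathcal X^q_\alpha$. By Lemma~\ref{lift} for $\alpha$, it forces that each such $\dot X$ is fulfilled by a thin nonstationary set disjoint from $d$. Let $\dot B$ name the union of these sets, one for each $\dot X$, together with $\dot B^a_\alpha$ if $\alpha\in s^a$. Then $v$ forces that $\dot B$ is thin, nonstationary and disjoint from $d$. Let $\dot E$ name a club disjoint from $\dot B$, included in $\dot E^a_\alpha$ if $\alpha\in s^a$.

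It remains to make the two preconditions agree. Starting from $x_0:=u_k$ and $y_0:=v$, build decreasing sequences $\langle x_n\mid n<\omega\rangle$ in $\A^m_\alpha$ and $\langle y_n\mid n<\omega\rangle$ in $\A^{m+1}_\alpha$ such that:
\begin{itemize}
\item $p(x_{n+1})\le y_n^*$ and $p(y_{n+1})\le x_{n+1}^*$;
\item $y_{n+1}$ forces that $\dot E$ meets the interval $(\hgt(y_n),\hgt(y_{n+1}))$.
\end{itemize}
The present lemma for $\alpha$ provides $x_{n+1}$, since $y_n^*\le p(y_n)\le x_n^*$. It then provides $y_{n+1}$, since $x_{n+1}^*\le p(x_{n+1})\le y_n^*$. For the second bullet, extend $y_{n+1}$ to decide a point of $\dot E$ above $\hgt(y_n)$, and then raise its height.

Let $x\in\A^m_\alpha$ and $y\in\A^{m+1}_\alpha$ be limits of the two sequences. The preconditions are interleaved, so $p(x)=p(y)$. Let $\delta$ be their height. Then $y$ forces that $\delta\in\dot E$, and hence that $\delta\notin\dot B$. Obtain $u_{k+1}$ from $x$ by adding the coordinate $\alpha$, with the pair $(d\cup\{\delta\},\mathcal X^q_\alpha)$, the tower $y$, and the names $\dot B$ and $\dot E$.
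\end{proof}

\begin{cor}\label{absorb}
\begin{enumerate}
\item If $a\in\A^m_\eta$ and $O\s\A^m_\eta$ is dense below $a$, then $\{u^*\mid u\in O,\ u\le a\}$ is dense below $a^*$ in $\PP_\eta$.
\item If $H$ is $\A^m_\eta$-generic, then $g_H:=\{q\in\PP_\eta\mid\exists a\in H\ (p(a)\le q)\}$ is $\PP_\eta$-generic. Every $q\in\PP_\eta$ is forced into $g_H$ by some tower.
\item $\A^m_\eta$ is $\kappa$-suitable, and both $\A^m_\eta$ and $\PP_\eta$ are ${<}\kappa$-distributive. In $W[H]$, the set $\bigcup_{a\in H}c^a$ is a club in $\kappa$, and $\rk(\kappa)\le m$.
\end{enumerate}
\end{cor}
\begin{proof} (1) Given $q\le a^*$, take $u\le a$ with $p(u)\le q$, and extend it into $O$. Then $u^*\le q$.

(2) If $O\s\PP_\eta$ is dense and $a\in\A^m_\eta$, pick $q\in O$ below $a^*$, and then $u\le a$ with $p(u)\le q$. This shows that $g_H$ meets every dense set. It is upward closed, and any two of its members lie above some $a^*$, so they are compatible. Hence it is a generic filter. The second sentence follows from Lemma~\ref{reduce}.

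(3) For $\rho<\kappa$, the towers of height greater than $\rho$ are dense by Lemma~\ref{reduce}. Along a decreasing sequence of them of length at most $\rho$, the supremum of the heights is either attained or of rank $0$, so Lemma~\ref{limit} gives a lower bound in $\A^m_\eta$. Distributivity follows, using (2) for $\PP_\eta$. The club $\bigcup_{a\in H}c^a$ consists of points of rank less than $m$, so $\rk(\kappa)\le m$.
\end{proof}

The next lemma closes the induction. It is the reason for the shift from $m$ to $m+1$ in Definition~\ref{tower}.

\begin{lemma}\label{lift} Let $H$ be $\A^m_\eta$-generic over $W$.
\begin{enumerate}
\item In a forcing extension of $W[H]$, there are a transitive $N$ with the same subsets of $\kappa$ as $W[H]$, and an elementary embedding $j:W[g_H]\rightarrow N$ with critical point $\kappa$.
\item For every promise $X\in W[g_H]$ and every $d\in X$, in $W[H]$ there is a thin nonstationary set that is disjoint from $d$ and fulfills $X$.
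\end{enumerate}
\end{lemma}
\begin{proof} (1) In $V$, let $j:V\rightarrow M$ witness that $\kappa$ is $\beth_{\kappa^+}$-supercompact. The models $M[G]$ and $W$ have the same $V_{\kappa^+}$, so $\A^m_\eta$ takes part in the lottery at stage $\kappa$ of $j(\mathbb L)$. Use $H$ at that stage, and let $K$ be generic over $W[H]$ for the rest of $j(\mathbb L)$. Then $j$ lifts to $j:W\rightarrow M':=M[G][H][K]$, and $M'$ has the same subsets of $\kappa$ as $W[H]$.

Every tower has an $\mathbb L$-name in $(V_{\kappa^+})^V$, and the restriction of $j$ to that set belongs to $M$. So $j[H]\in M'$. In $M'$, this is a directed subset of $j(\T^m_\eta)$ of size less than $j(\kappa)$. Its heights have supremum $\kappa$, and $\rk(\kappa)\le m$. By elementarity, Lemmas \ref{limit} and \ref{star} hold for $j(\T^m_\eta)$ in $M'$. Thus $j[H]$ has a limit $u$, and $u^*$ is a condition in $j(\PP_\eta)$ below every member of $j[g_H]$.

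Let $g'$ be $j(\PP_\eta)$-generic with $u^*\in g'$. Then $j$ lifts to $j:W[g_H]\rightarrow N:=M'[g']$. By elementarity, $j(\PP_\eta)$ is ${<}j(\kappa)$-distributive in $M'$, so it adds no subsets of $\kappa$.

(2) Let $\rho<\kappa$ be as in the definition of a promise, for $d$. Since $j(d)=d$ and $j(\rho)=\rho$, we may apply that definition to $j(X)$ with $\beta:=\kappa$. We get a set $B\s\kappa$ in $N$ that is disjoint from $d$, reflects at no inaccessible in $(\rho,j(\kappa))$, and satisfies $\mathcal P(\kappa\setminus B)^N\s j(X)$. As $\kappa$ is inaccessible in $N$, the set $B$ is nonstationary in $\kappa$. So $B$ is thin and nonstationary in $W[H]$. Every bounded $d'\s\kappa\setminus B$ belongs to $W$ and satisfies $j(d')=d'\in j(X)$, so that $d'\in X$.
\end{proof}

\subsection{The final model} Let $g$ be $\PP_{\kappa^+}$-generic over $W$, and put $g_\eta:=g\cap\PP_\eta$. By Lemma~\ref{cc}, every subset of $(V_\kappa)^W$ in $W[g]$ belongs to $W[g_\eta]$ for some $\eta<\kappa^+$. So, by distributivity, $W$ and $W[g]$ have the same $V_\kappa$, and $\kappa$ remains strongly inaccessible. In particular, no cardinal below $\kappa$ is $\omega$-Mahlo. The next three lemmas complete the proof of Theorem~C.

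\begin{lemma} In $W[g]$, $\kappa$ is $\omega$-Mahlo.
\end{lemma}
\begin{proof} We prove by induction on $m\ge1$ that, for every $\eta<\kappa^+$, $\PP_\eta$ forces $Z_m:=\{\beta<\kappa\mid\rk(\beta)=m\}$ to be stationary. It suffices to show that $\A^m_\eta$ forces $\rk(\kappa)\ge m$. Indeed, for $j$ as in Lemma~\ref{lift}, we then have $\kappa\in j(D\cap Z_m)$ for every club $D\in W[g_H]$, and any condition of $\PP_\eta$ can be put into $g_H$.

For $m=1$, this follows from distributivity. Let $m>1$, so that $Z_{m-1}$ is stationary in $W$. We show that $\A^m_\eta$ keeps it stationary. Let $a_0\in\A^m_\eta$, and let $\dot D$ name a club. As $\kappa$ is strongly inaccessible and $Z_{m-1}$ is a stationary set of regular cardinals, there is an elementary submodel $Q$ of a large $\mathcal H_\theta$, containing $\A^m_\eta$, $a_0$ and $\dot D$, such that $\delta:=Q\cap\kappa$ is in $Z_{m-1}$ and ${}^{<\delta}Q\s Q$. Fix a club $e\s\delta$ of points of rank less than $m$.

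Build a decreasing sequence $\langle a_k\mid k<\delta\rangle$ in $\A^m_\eta\cap Q$ so that $e$ meets the interval $(\hgt(a_k),\hgt(a_{k+1}))$, and $a_{k+1}$ forces that $\dot D$ meets it too. At a limit $k<\delta$, the sequence so far belongs to $Q$ and the supremum of its heights is in $e$, so we may take a limit in $\A^m_\eta\cap Q$. As $\rk(\delta)<m$, the whole sequence has a limit in $\A^m_\eta$, and this forces that $\delta\in\dot D$.
\end{proof}

Let $f:=\bigcup_{q\in g}f^q$ and $S_i:=f^{-1}\{i\}$ for $i<2$. Every nonzero limit $\beta<\kappa$ has a club $C_\beta$ on which $f$ is constant. So $S_0$ and $S_1$ do not reflect simultaneously. Put also $C_0:=\emptyset$ and $C_{\beta+1}:=\{\beta\}$.

For $\kappa$ not weakly compact, $\chi(\kappa)$ is the least cardinal $\sigma\le\kappa$ such that, for every $C$-sequence, there is a cofinal $\Delta\s\kappa$ each of whose proper initial segments is covered by at most $\sigma$ terms of the sequence \cite{LHR}.

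\begin{lemma} In $W[g]$, the sets $S_0$ and $S_1$ are stationary, and $\chi(\kappa)=\kappa$.
\end{lemma}
\begin{proof} The posets $\PP_\eta$ do not depend on the value $i$ used for the towers. Using that value, $\A^1_\eta$ is ${<}\kappa$-distributive and adds a club inside $S_i$. By Corollary~\ref{absorb}(2), it follows that $S_i\cap E^\kappa_{>\sigma}$ is stationary in $W[g]$ for all $i<2$ and $\sigma<\kappa$.

As the first $\omega$-Mahlo cardinal, $\kappa$ is not weakly compact. Suppose that $\sigma<\kappa$ is infinite, $\Delta\s\kappa$ is cofinal, and each $\Delta\cap\alpha$ is covered by at most $\sigma$ of the sets $C_\beta$. Put $Z:=\acc^+(\Delta)\cap E^\kappa_{>\sigma}$ and
$$Z':=E^\kappa_{>\sigma}\cap\acc^+(Z\cap S_0)\cap\acc^+(Z\cap S_1).$$
Fix $\alpha<\kappa$ with $|Z'\cap\alpha|>\sigma$, a set $b$ of size at most $\sigma$ with $\Delta\cap\alpha\s\bigcup_{\beta\in b}C_\beta$, and $\delta\in(Z'\cap\alpha)\setminus b$. Each $\epsilon\in(Z\cap\delta)\setminus b$ has cofinality greater than $\sigma$, so it belongs to $\acc(C_\beta)$ for some $\beta\in b$. Let $i<2$. As $\cf(\delta)>\sigma$, there is $\beta\in b$ such that $C_\beta\cap S_i\cap\delta$ is cofinal in $\delta$. Then $\delta\in C_\beta\s S_i$. This cannot hold for both values of $i$.
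\end{proof}

The last paragraph of the next proof adapts the argument of \cite[\S2.2]{RZ1}.

\begin{lemma} In $W[g]$, $\pl_1(\kappa,1,2)$ fails.
\end{lemma}
\begin{proof} Suppose that $\mathbf t$ is a witness. For $\beta<\kappa$, let $R_\beta$ be the set of all $\beta^*<\beta$ that are the last coordinate of $\mathbf t(\alpha,\beta)$ for some $\alpha$. Choosing such an $\alpha$ for each $\beta^*$ gives a regressive injection on $R_\beta$. By Fodor's lemma, $R_\beta$ is $0$-thin. Let
$$X:=\{d\in[\kappa]^{<\kappa}\mid d\cap R_\beta=\emptyset\text{ for cofinally many }\beta<\kappa\}.$$
Given $d\in X$ and $\gamma<\kappa$, since $2^{|\gamma|}<\kappa$, there is $R\s\gamma$ disjoint from $d$ such that $R=R_\beta\cap\gamma$ for cofinally many $\beta$. Then $\mathcal P(\gamma\setminus R)\s X$. So $X$ is a promise, and $\emptyset\in X$.

Fix $\eta<\kappa^+$ and a $\PP_\eta$-name $\dot X$ for $X$ that is forced by every condition to be a promise containing $\emptyset$. Any condition can be extended by placing $(\emptyset,\{\dot X\})$ at a new coordinate above $\eta$. So there are $q\in g$ and $\xi\in s^q$ with $\dot X\in\mathcal X^q_\xi$. Let $D:=\bigcup\{d^p_\xi\mid p\in g,\ p\le q\}$. This set is closed. It is cofinal in $\kappa$, because conditions of the form $u^*$, with $u$ of any prescribed minimal height, are dense by Lemma~\ref{reduce}. All proper initial segments of $D$ belong to $X$.

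Recursively choose $\langle\beta_k\mid k<\kappa\rangle$ so that $\beta_k>\beta^-_k:=\sup_{l<k}\beta_l$ and
$$R_{\beta_k}\cap D\cap(\beta_k^-+1)=\emptyset.$$
Let $A:=\{\beta_k\mid k<\kappa\}$, and let $S$ be the stationary set that $\mathbf t$ provides for the family of singletons from $A$. Pick nonzero $\alpha^*<\beta^*$ in $S$ with $\beta^*\in D\cap\acc^+(A)$, and then $l<k$ with $\mathbf t(\beta_l,\beta_k)=(0,\alpha^*,\beta^*)$. Since $\beta^*\le\beta_k$ and $\beta^*\in\acc^+(A)$, we have $\beta^*\le\beta^-_k$. So $\beta^*\in R_{\beta_k}\cap D\cap(\beta_k^-+1)$, a contradiction.
\end{proof}

\end{document}
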